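\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{axiom}{Axiom}
\newtheorem{example}{Example}
\newtheorem*{examplecont}{Example 1 (Continued)}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\title{\textsc{Conservative Updating from a Pair of Bets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:} \citet{kovach2021} proved that an expected utility maximizer obeys Dynamic Conservatism exactly when her tastes are stable and each posterior is a weighted average of her prior and its Bayesian update. I give a direct proof of this theorem, uniqueness included. Applied to two explicit bets, each on a single state, the axiom says that the ratio of posterior to prior is maximal throughout the observed event and minimal throughout its complement. The representation follows by summing over states, and the minimal ratio is the weight on the prior. The argument needs no separation, duality, or aggregation theorem, and no preliminary lemma.

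\section{Introduction}

People often revise their beliefs by less than Bayes' rule prescribes \citep{phillips1966}. In a common model of this behavior, an agent with prior $\mu$ who learns the event $A$ adopts the belief
\begin{equation}\label{belief}
\mu_A=\delta(A)\mu+(1-\delta(A))\B(\mu,A),\qquad \delta(A)\in[0,1],
\end{equation}
where $\B(\mu,A)$ is the Bayesian posterior. The main theorem of \citet[Theorem 1]{kovach2021} characterizes this rule, among subjective expected utility (SEU) agents, by one axiom. The axiom, Dynamic Conservatism, says that a ranking of two acts survives the news $A$ if the agent initially holds it both overall and as a plan for $A$.

Kovach argues by contradiction. If the posterior is not of the form \eqref{belief}, a separating hyperplane supplies some pair of acts that violates the axiom. I show that the decisive acts can be written down in advance, from the prior alone.

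To see how, suppose an agent thinks rain is twice as likely as snow. She is then indifferent between one util if it rains and two utils if it snows. She now learns something that is compatible with both. The two bets were also equally good as plans for this news, so the axiom keeps her indifferent, and her odds stay at two to one. The same happens if the news excludes both, since the two bets were then equally worthless as plans. If the news excludes snow but not rain, the bet on rain was the better plan, and the odds can only move toward rain.

Learning $A$ therefore multiplies all probabilities outside $A$ by one factor $\delta$, and all probabilities inside $A$ by a second factor that is at least as large. Every state keeps the share $\delta$ of its prior probability, and the remaining mass is spread over $A$ in proportion to the prior. This is \eqref{belief}.

\subsection{Outline and Related Literature}

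Section~\ref{model} describes the setting, and Section~\ref{axioms} states the axioms and the theorem. Section~\ref{multi} applies the same bets to an agent with a set of posteriors. Proofs are in Appendix~\ref{proofs}.

The model, the axioms, and the statements of Theorem~\ref{main} and Corollary~\ref{cor} are due to \citet{kovach2021}. His is the only proof of the theorem that I know of in the literature. It uses three preliminary lemmas to compare tastes and to represent an auxiliary Bayesian preference. It then separates $\mu_A$ from the segment joining $\mu$ and $\B(\mu,A)$, shifts and rescales the separating vector, and converts that vector into acts. The uniqueness of SEU representations is taken as known.

Kovach also observes that his axiom asks for unanimity between an unresponsive self and a Bayesian self. This suggests a second proof, through the aggregation theorem of \citet{harsanyi1955} in a version with nonnegative weights \citep{demeyer1995}, or through Farkas' lemma. Such a proof is brief only because the quoted theorem produces the weights. In both approaches a general duality result does the central work. Here that work is done by one inequality, which is a literal instance of the axiom. The shortcut is available because the two beliefs are not arbitrary: $\B(\mu,A)$ is a multiple of $\mu$ on $A$ and is zero elsewhere.

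The ingredients are old. Updating with a ratio of posterior to prior that is constant on the cells of a partition is the rule of \citet{jeffrey1965}; see \citet{diaconis1982} and \citet[Theorem 2.1]{shattuck2022}. Inequality \eqref{key} below is a monotone likelihood ratio condition \citep{milgrom1981}, and testing such conditions with payoffs concentrated at two points is a familiar device in comparative statics \citep[see][]{athey2002}. \citet{dominiak2023} use comparisons of single-state bets to axiomatize other updating rules. Step 1 of the proof is the standard uniqueness argument for von Neumann--Morgenstern utility, written out so that nothing has to be quoted. My contribution is the observation that Dynamic Conservatism gives the likelihood ratio inequality directly, and that this inequality determines the form of the posterior. For a recent foundation of conservatism with different primitives, namely stated experiments that the agent may distrust, see \citet{noor2026}.

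\section{Model and Setup}\label{model}

Let $S$ be a finite nonempty set of states, $\Sigma$ an algebra of events, and $X$ a nonempty convex set of consequences in a vector space. The set of acts is $\F=X^S$, and consequences are identified with constant acts. The act $fAg$ equals $f$ on $A$ and $g$ on the complement $A^c$. The indicator function of $A$ is $\one_A$.

After learning $A\in\Sigma$, the agent ranks acts by $\succsim_A$. Her initial preference $\succsim$ is $\succsim_S$. An event $A$ is \emph{null} if $fAg\sim g$ for all acts $f,g$, and $\Sigma_+$ collects the events that are not null. When $\mu$ is a probability on $S$ and $\mu(A)>0$, the Bayesian posterior is $\B(\mu,A)(s)=\one_A(s)\mu(s)/\mu(A)$.

As in \citet{anscombe1963}, utility functions are affine (see Remark~\ref{conventions}). An \emph{SEU representation} of a preference is a pair $(u,\mu)$, with $u:X\to\R$ non-constant and affine and $\mu$ a probability on $S$, such that acts are ranked by $\sum_{s\in S}\mu(s)u(f(s))$. If $(u,\mu)$ represents $\succsim$, cancelling the terms outside $A$ gives
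\begin{equation}\label{plan}
fAg\succsim g\iff \sum_{s\in A}\mu(s)u(f(s))\ge\sum_{s\in A}\mu(s)u(g(s)),
\end{equation}
and likewise with $\succ$ and $>$. Also, $A\in\Sigma_+$ exactly when $\mu(A)>0$.

\begin{definition}
A \textbf{conservative SEU representation} of $\{\succsim_A\}_{A\in\Sigma}$ is a triple $(u,\mu,\delta)$, with $\delta:\Sigma_+\to[0,1]$, such that $(u,\mu)$ is an SEU representation of $\succsim$ and, for each $A\in\Sigma_+$, the pair $(u,\mu_A)$ given by \eqref{belief} is an SEU representation of $\succsim_A$.
\end{definition}

\begin{example}
The states are rain, snow, and sun, with prior $\mu=(\frac13,\frac16,\frac12)$. A forecast announces $A=\{\text{rain},\text{snow}\}$, so $\B(\mu,A)=(\frac23,\frac13,0)$. The posteriors allowed by \eqref{belief} are $(2a,a,1-3a)$ with $\frac16\le a\le\frac13$.
\end{example}

\section{Behavioral Foundations}\label{axioms}

The first axiom allows both utility and belief to vary freely with the news. Only the second links preferences across events.

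\begin{axiom}[Conditional SEU]
The preference $\succsim$ and each preference $\succsim_A$ with $A\in\Sigma_+$ have an SEU representation.
\end{axiom}

\begin{axiom}[Dynamic Conservatism]
Let $A\in\Sigma_+$ and $f,g\in\F$. If $f\succsim g$ and $fAg\succsim g$, then $f\succsim_A g$. If $f\succ g$ and $fAg\succ g$, then $f\succ_A g$.
\end{axiom}

\begin{theorem}[Kovach]\label{main}
For a family $\{\succsim_A\}_{A\in\Sigma}$, these two statements are equivalent:
\begin{itemize}
\item[(i)] Conditional SEU and Dynamic Conservatism hold.
\item[(ii)] A conservative SEU representation $(u,\mu,\delta)$ exists.
\end{itemize}
In the representation, $u$ is unique up to a positive affine transformation, $\mu$ is unique, and $\delta(A)$ is unique whenever $A$ and $A^c$ are both non-null.
\end{theorem}

The proof compares a bet paying $\mu(t)$ utils in state $s$ with a bet paying $\mu(s)$ utils in state $t$. It does not require the prior to have full support, and it produces the weight explicitly:
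\[
\delta(A)=\min_{s:\,\mu(s)>0}\frac{\mu_A(s)}{\mu(s)}.
\]

\begin{examplecont}
Comparing the bets on rain and snow, in both directions, forces $\mu_A=(2a,a,1-3a)$ for some $a\le\frac13$. Next compare $\frac12$ util on snow with $\frac16$ util on sun. The forecast admits only the first of these states, so the axiom gives $\frac12a\ge\frac16(1-3a)$, or $a\ge\frac16$. These comparisons leave exactly the conservative posteriors.
\end{examplecont}

\begin{remark}\label{conventions}
The statement above makes two conventions explicit. First, Kovach imposes SEU after null events as well. Neither Dynamic Conservatism nor the representation restricts those preferences, so that requirement should be omitted from both (i) and (ii) or added to both. The proof is the same either way. Second, his proof relies on affine utility when it passes from a common ranking of consequences to a common utility function. The theorem is false without it.\footnote{Take $S=\{1,2\}$, $X=[1,2]$, $u(x)=x$, and a uniform prior. Let the agent be Bayesian after $\{2\}$, and let her use utility $x^2$ and belief $(\frac23,\frac13)$ after $\{1\}$. With $d=f-g$, the premises of the axiom at $\{1\}$ are $d_1+d_2\ge0$ and $d_1\ge0$. The slope of $x^2$ lies in $[2,4]$, so her conditional gain is then at least $\frac43\min\{d_1,d_1+d_2\}$, and the axiom holds. Any expected utility representation of $\succsim$ has equal weights and an increasing utility that preserves midpoints, hence is affine. No affine utility gives the elliptical indifference curves of $\succsim_{\{1\}}$.}
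\end{remark}

\section{Multiple Beliefs}\label{multi}

The bets are built without reference to the posterior, so they can test many posteriors at once. Following \citet{bewley2002}, say that $(v,\M_A)$ is a \emph{multi-prior representation} of $\succsim_A$ if $v$ is non-constant and affine, $\M_A$ is a nonempty closed convex set of probabilities, and $f\succsim_A g$ holds exactly when $f$ has at least the expected $v$-utility of $g$ under every $\nu\in\M_A$.

\begin{corollary}[Kovach]\label{cor}
Suppose Dynamic Conservatism holds and $\succsim$ has the SEU representation $(u,\mu)$. If $A\in\Sigma_+$ and $\succsim_A$ has the multi-prior representation $(v,\M_A)$, then
\[
\M_A=\{\delta\mu+(1-\delta)\B(\mu,A):\delta\in W_A\}
\]
for some closed interval $W_A\subseteq[0,1]$.
\end{corollary}

Kovach obtains this from his second theorem, an extension in which the initial preference may also be incomplete. That extension concerns arbitrary closed convex sets of priors, and I make no claim to simplify it.

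\appendix
\section{Proofs}\label{proofs}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
\textbf{Sufficiency.} Let $(u,\mu)$ represent $\succsim$. Choose consequences $x_1\succ x_0$, put $x_p=px_1+(1-p)x_0$ for $p\in[0,1]$, and normalize $u$ so that $u(x_p)=p$. Fix $A\in\Sigma_+$ and let $(v,\nu)$ represent $\succsim_A$.

\medskip\noindent\textbf{Step 1: Tastes.}
For constant acts the two premises of Dynamic Conservatism coincide, by \eqref{plan} and $\mu(A)>0$. Hence $\succsim_A$ ranks consequences as $\succsim$ does, and we may normalize $v$ so that $v(x_p)=p$. Given $z\in X$, take $\varepsilon\in(0,1)$ so small that $z'=\varepsilon z+(1-\varepsilon)x_{1/2}$ has utility $p=u(z')\in[0,1]$. Then $z'\sim x_p$, so $z'\sim_A x_p$ and $v(z')=p=u(z')$. Since $u$ and $v$ are affine and agree at $x_{1/2}$, this gives $v(z)=u(z)$.

\medskip\noindent\textbf{Step 2: The bets.}
Take states $s,t$ with $s\in A$ or $t\notin A$. Let $f$ pay $x_{\mu(t)}$ in state $s$, let $g$ pay $x_{\mu(s)}$ in state $t$, and let each pay $x_0$ elsewhere. Both have initial expected utility $\mu(s)\mu(t)$, so $f\sim g$. The two sums in \eqref{plan} are $\mu(s)\mu(t)\one_A(s)$ and $\mu(s)\mu(t)\one_A(t)$, so $fAg\succsim g$. Dynamic Conservatism gives $f\succsim_A g$, that is,
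\begin{equation}\label{key}
\nu(s)\mu(t)\ge\nu(t)\mu(s)\qquad\text{whenever } s\in A \text{ or } t\notin A.
\end{equation}

\noindent\textbf{Step 3: The weight.}
Taking $s\in A$ with $\mu(s)>0$ in \eqref{key} shows that $\nu$ vanishes wherever $\mu$ does. On the support of $\mu$, \eqref{key} says that $\nu/\mu$ attains its maximum at every state in $A$ and its minimum at every state outside $A$. Call the minimum $\delta$ and the maximum $\delta+c$. Then $\delta,c\ge0$ and
\[
\nu(s)=\delta\mu(s)+c\,\one_A(s)\mu(s)\qquad\text{for all } s\in S.
\]
Summing over $s$ gives $c\,\mu(A)=1-\delta$. Thus $\delta\le1$ and $\nu=\delta\mu+(1-\delta)\B(\mu,A)$. Set $\delta(A)=\delta$.

\medskip\noindent\textbf{Necessity.}
Conditional SEU is part of the representation. By \eqref{belief}, the expectation of $u\circ f-u\circ g$ under $\mu_A$ is a convex combination of its expectations under $\mu$ and $\B(\mu,A)$. The premises $f\succsim g$ and $fAg\succsim g$ make these two expectations nonnegative, by \eqref{plan}, and strict premises make both positive. Dynamic Conservatism follows.

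\medskip\noindent\textbf{Uniqueness.}
Given two representations, normalize both utilities at the same $x_1\succ x_0$. Step 1 with $A=S$ shows that they are then equal. In either representation, $\mu(s)$ is the unique $p$ for which $x_p$ is initially indifferent to the act paying $x_1$ in state $s$ and $x_0$ elsewhere. So the priors agree. Likewise $\delta(A)\mu(A^c)=\mu_A(A^c)$ is the unique $p$ with $x_p\sim_A x_0Ax_1$. So the weights agree when $\mu(A^c)>0$.
\end{proof}

\begin{remark}
Kovach notes that the model extends to infinite state spaces. The proof above covers any $S$ and any algebra $\Sigma$, with finite-valued measurable acts and finitely additive beliefs. Given $E\in\Sigma$, apply Steps 2 and 3 with the cells of the partition generated by $A$ and $E$ in place of states. This gives \eqref{belief} at both $E$ and $A^c$, with a weight $\delta_E\in[0,1]$. If $\mu(A^c)>0$, then $\delta_E=\nu(A^c)/\mu(A^c)$ does not depend on $E$. If $\mu(A^c)=0$, then $\B(\mu,A)=\mu$ and every weight works. The rest is unchanged, with bets on events replacing bets on states.
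\end{remark}

\subsection{Proof of Corollary~\ref{cor}}

\begin{proof}
The function $v$ represents $\succsim_A$ on consequences, so Step 1 applies. The comparison $f\succsim_A g$ in Step 2 now gives \eqref{key} for every $\nu\in\M_A$. By Step 3, $\M_A$ lies in the image of $[0,1]$ under the affine map $\delta\mapsto\delta\mu+(1-\delta)\B(\mu,A)$. Let $W_A\subseteq[0,1]$ be the preimage of $\M_A$. It is closed and convex because $\M_A$ is.
\end{proof}

\end{document}
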